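\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}

\begin{document}

\title[Local curvature estimates for the Laplacian flow]{A short proof of the local curvature estimates for the Laplacian flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yi Li's local curvature estimates for the Laplacian flow of closed $G_2$-structures with bounded Ricci curvature. The main step is one pointwise inequality in divergence form, obtained by applying the product rule to the energy density of Kotschwar--Munteanu--Wang. Integrating it gives the local $L^p$ estimate. Iterating the same inequality on a Euclidean ball gives a pointwise bound which is linear in the initial curvature.
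\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A family $\varphi_t$ of closed $G_2$-structures on a smooth $7$-manifold $\cM$ solves Bryant's Laplacian flow \cite{Bryant} if
\begin{equation}\label{flow}
\partial_t\varphi_t=\Delta_{\varphi_t}\varphi_t,
\end{equation}
where $\Delta_{\varphi_t}$ is the Hodge Laplacian of the metric $g_t$ induced by $\varphi_t$. On compact manifolds, solutions exist for a short time by the work of Bryant and Xu \cite{BX}. Lotay and Wei \cite{LW} used a compactness argument to show that a solution can be continued while its velocity, or equivalently its Ricci curvature, stays bounded. This is the counterpart of \v{S}e\v{s}um's theorem \cite{Sesum} for the Ricci flow. Li \cite{Li} made the result local and quantitative, adapting the Ricci flow estimates of Kotschwar, Munteanu and Wang \cite{KMW}. Our purpose is to simplify the proof of Li's estimates.

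\subsection{Notation and conventions}

We write $|\cdot|$ for the full tensor norm, also on forms, and $\Delta=g^{ij}\nabla_i\nabla_j$. An integrand in front of $dV_t$ is evaluated at time $t$. The symbol $E*S$ stands for a linear combination, with universal coefficients, of metric contractions of $E\otimes S$, with the indices in any order. For scalar expressions the Leibniz rule gives
\begin{equation}\label{leibniz}
E*\nabla^2S=\Div(E*\nabla S)+\nabla E*\nabla S .
\end{equation}
The letter $C$ denotes positive absolute constants, and $c$ denotes positive constants depending only on the exponent $p$. Both may change from line to line.

\subsection{Main results}

The first theorem is \cite[Theorem 1.3]{Li}, with an explicit bound.

\begin{theorem}\label{thm:global}
Let $\varphi_t$, $t\in[0,T)$, be closed $G_2$-structures solving \eqref{flow} on a compact $7$-manifold $\cM$. If $|\Ric|\le K$ on $\cM\times[0,T)$ and $|\Rm|\le\Lambda$ at $t=0$, then
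\[
\sup_{\cM}|\Rm|(\cdot,t)\le Ce^{CKt}(\Lambda+K),\qquad 0\le t<T .
\]
\end{theorem}

It is a consequence of the following local estimates, in which $\cM$ need not be complete.

\begin{theorem}\label{thm:local}
Let $\varphi_t$, $t\in[0,T]$, be closed $G_2$-structures solving \eqref{flow} on a $7$-manifold $\cM$. Given $x_0\in\cM$ and $A,K>0$, put
\[
B=B_{g_0}\big(x_0,A/\sqrt K\big),\qquad B'=B_{g_0}\big(x_0,A/(2\sqrt K)\big).
\]
Suppose that $B$ has compact closure and that $|\Ric|\le K$ on $B\times[0,T]$. Then the following hold for every $t\in[0,T]$.
\begin{itemize}
\item[(a)] For each $p\ge3$,
\[
\int_{B'}|\Rm|^p\,dV_t\le ce^{cKt}\left(\int_B|\Rm|^p\,dV_0+K^p\big(1+A^{-2p}\big)\vol_t(B)\right).
\]
\item[(b)] With $\Lambda_0=\sup_B|\Rm|(\cdot,0)$,
\[
|\Rm|(x_0,t)\le Ce^{CKt}\big(\Lambda_0+K(1+A^{-2})\big).
\]
\end{itemize}
\end{theorem}

Part (a) contains \cite[Theorem 1.4]{Li}, which is stated for $p\ge5$ and with an extra factor $1+K$ in front of the initial integral. Part (b) is an explicit form of \cite[(1.4)]{Li}.

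Let us compare the proof with the earlier ones. For the Ricci flow, Kotschwar, Munteanu and Wang \cite{KMW}, building on \cite{MW}, control a combination of the integrals of $|\Rm|^p$, $|\Ric|^2|\Rm|^{p-1}$ and $|\Rm|^{p-1}$. They estimate the resulting gradient integrals one after another, and then obtain a pointwise bound by a separate Moser iteration. Hsu \cite{Hsu} replaced this last step by De Giorgi iteration. Li \cite{Li} carries the scheme over to \eqref{flow}, using a fourth integral and the evolution equation of the torsion. Dwivedi and Suan \cite{DS} have recently extended the four-integral argument to a larger class of $G_2$-flows, which we do not consider here.

Our energy is the original one of \cite{KMW}, up to its coefficients and a regularization $u$ of $|\Rm|$. When $K=1$ its density is
\[
F=\tfrac1p\,u^p+\big(b+|\Ric|^2\big)u^{p-1}.
\]
The argument becomes short for three reasons.
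\begin{itemize}
\item[(1)] We differentiate the second term as a product, as in Shi's derivative estimates \cite{Shi}, and insert the heat inequality for $u^{p-1}$. Every cross term is then absorbed by one choice of $b$. In \cite{KMW,Li} the term $|\Ric|^2\partial_t|\Rm|^{p-1}$ is instead expanded by the variation formula for $\Rm$, which starts a further round of integrations by parts.
\item[(2)] The torsion is a co-closed $2$-form whose differential is bounded by the Ricci curvature. The Weitzenb\"ock formula therefore controls its gradient at each fixed time, up to a divergence. Neither its evolution equation nor a fourth integral is needed. (This formula was applied to the torsion, for other purposes, by Cleyton and Ivanov \cite{CI}.)
\item[(3)] Our constants are polynomial in $p$ and we keep a gradient term, so the inequality that proves (a) can itself be iterated to prove (b). We first lift the flow by the exponential map, a device used for the Ricci flow in \cite{Glickenstein,MC}. Only the Euclidean Sobolev inequality is then required.
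\end{itemize}

Section \ref{sec2} lists the standard identities for closed $G_2$-structures that we use, and derives the estimates that hold at a fixed time. Section \ref{sec3} contains the evolution inequalities and the proofs of both theorems.

\section{Basic theory of closed $G_2$-structures}\label{sec2}

A $G_2$-structure $\varphi$ determines a metric $g$, an orientation and a $4$-form $\psi=*_\varphi\varphi$. The norms $|\varphi|$ and $|\psi|$ are absolute constants. The torsion $\bT$ is defined by $\nabla_i\varphi_{jkl}=\bT_i{}^m\psi_{mjkl}$. We quote the following facts from \cite{Bryant,Karigiannis}; they are collected in \cite[Section 2]{LW}.

If $d\varphi=0$, then $\bT$ is a $2$-form, and
\begin{gather}
R=-|\bT|^2,\qquad \nabla^i\bT_{ij}=0,\qquad \Delta_\varphi\varphi=-2\,d\bT=\mathsf{i}_\varphi(h),\label{closed}\\
\nabla\bT=\Rm*\varphi+\bT*\bT*\varphi .\label{gradT}
\end{gather}
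Here $R$ is the scalar curvature, $\mathsf{i}_\varphi(h)_{ijk}=h_i{}^l\varphi_{ljk}+h_j{}^l\varphi_{ilk}+h_k{}^l\varphi_{ijl}$ defines an injective map on symmetric $2$-tensors, and
\begin{equation}\label{defh}
h=-\Ric+P,\qquad P_{ij}=-\tfrac13|\bT|^2g_{ij}-2\bT_i{}^k\bT_{kj}.
\end{equation}
In particular $\tr h=\frac23|\bT|^2$. Formula \eqref{gradT} is the $G_2$-Bianchi identity solved for $\nabla\bT$; see \cite[Proposition 2.4]{LW}.

\begin{lemma}\label{lem:static}
Let $\varphi$ be a closed $G_2$-structure with $|\Ric|\le1$. Then
\begin{equation}\label{boundsP}
|h|+|P|\le C,\qquad |\nabla P|\le C|\nabla\bT|,\qquad |\nabla^2P|\le C\big(|\nabla\Rm|+|\Rm|^2+1\big).
\end{equation}
Moreover, there is a smooth vector field $W$ with $|W|\le C|\nabla\bT|$ and
\begin{equation}\label{weitz}
|\nabla\bT|^2\le\Div W+C(|\Rm|+1).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{closed} and \eqref{defh}, the tensors $\bT$, $P$, $h$ and $d\bT$ are bounded. Formula \eqref{gradT} and its covariant derivative give
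\[
|\nabla\bT|\le C(|\Rm|+1),\qquad |\nabla^2\bT|\le C(|\nabla\Rm|+|\Rm|+1).
\]
Since $P=\bT*\bT$, this proves \eqref{boundsP}.

Contracting $(d\bT)_{ijk}=\nabla_i\bT_{jk}+\nabla_j\bT_{ki}+\nabla_k\bT_{ij}$ with $\nabla^i\bT^{jk}$, we find
\begin{align*}
\tfrac13|d\bT|^2&=|\nabla\bT|^2+2\nabla^i\bT^{jk}\nabla_j\bT_{ki}\\
&=|\nabla\bT|^2+2\nabla^i\big(\bT^{jk}\nabla_j\bT_{ki}\big)-2\bT^{jk}\nabla^i\nabla_j\bT_{ki}.
\end{align*}
As $\nabla^i\bT_{ki}=0$, commuting derivatives shows that the last term is $\Rm*\bT*\bT$. Hence \eqref{weitz} holds with $W_i=-2\bT^{jk}\nabla_j\bT_{ki}$.
\end{proof}

\section{Laplacian flows with bounded Ricci curvature}\label{sec3}

If $\varphi_t$ solves \eqref{flow}, then so does $K^{3/2}\varphi_{t/K}$, whose metric is $Kg_{t/K}$. Both estimates of Theorem \ref{thm:local} are invariant under this rescaling, so it is enough to treat $K=1$. Accordingly, let $\varphi_t$ be closed $G_2$-structures solving \eqref{flow} on a $7$-manifold $\Omega$, with
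\[
|\Ric|\le1\quad\text{on }\Omega\times[0,T].
\]
Fix a number $\lambda\ge1$, on which no constant below will depend, and set
\[
u=\big(|\Rm|^2+\lambda^2\big)^{1/2},\qquad D=\big(|\nabla\Ric|^2+|\nabla\bT|^2\big)^{1/2},\qquad H=\frac{|\nabla\Rm|}{u}.
\]
Then $u$ is smooth, $u\ge1$ and $|\nabla u|\le uH$. By \eqref{boundsP} we also have $|\nabla h|\le CD$.

\subsection{Evolution equations}

Since $\partial_t\varphi=\mathsf{i}_\varphi(h)$, the metric evolves by $\partial_tg=2h$; see \cite{Karigiannis} or \cite[Section 3]{LW}. Thus
\begin{equation}\label{equiv}
e^{-Ct}g_0\le g_t\le e^{Ct}g_0,\qquad \partial_t\,dV_t=(\tr h)\,dV_t,\qquad 0\le\tr h\le C.
\end{equation}
The first variation of the curvature tensor is linear in $h$ and has the form
\begin{equation}\label{variation}
\partial_t\Rm=g*\nabla^2h+h*\Rm,
\end{equation}
and that of $\Ric$ has the form $g*\nabla^2h$. Split $h=-\Ric+P$. The contribution of $-\Ric$ is given by Hamilton's formulas for the Ricci flow \cite[Section 7]{Hamilton}, so that
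\begin{align}
(\partial_t-\Delta)\Ric&=\Rm*\Ric+g*\nabla^2P,\label{evRic}\\
(\partial_t-\Delta)\Rm&=\Rm*\Rm+g*\nabla^2P+P*\Rm.\label{evRm}
\end{align}

\begin{lemma}\label{lem:three}
There are smooth vector fields $X,Y$ with $|X|+|Y|\le CD$ such that
\begin{align}
\partial_tu&\le\Div X+CDH+Cu,\label{ineq1}\\
\partial_t|\Ric|^2&\le\Div Y-D^2+Cu.\label{ineq2}
\end{align}
For $p\ge3$, the function $w=u^{p-1}$ satisfies $|\nabla w|\le pwH$ and
\begin{equation}\label{ineq3}
\partial_tw\le\Delta w-wH^2+Cp\,u^p .
\end{equation}
\end{lemma}

\begin{proof}
The tensor $E=\Rm/u$ satisfies $|E|\le1$ and $|\nabla E|\le2H$. By \eqref{variation} and \eqref{leibniz},
\[
\partial_tu=E*\nabla^2h+E*h*\Rm=\Div(E*\nabla h)+\nabla E*\nabla h+E*h*\Rm,
\]
which gives \eqref{ineq1}.

Next, \eqref{evRic}, \eqref{leibniz} and \eqref{boundsP} give
\begin{align*}
\partial_t|\Ric|^2&\le\Div\big(\nabla|\Ric|^2+\Ric*\nabla P\big)-2|\nabla\Ric|^2+C|\nabla\Ric||\nabla\bT|+Cu\\
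&\le\Div\big(\nabla|\Ric|^2+\Ric*\nabla P\big)-D^2+C_0|\nabla\bT|^2+Cu
\end{align*}
for an absolute constant $C_0>0$. Applying \eqref{weitz} to the term $C_0|\nabla\bT|^2$, we obtain \eqref{ineq2} with $Y=\nabla|\Ric|^2+\Ric*\nabla P+C_0W$.

Finally, by \eqref{evRm} and \eqref{boundsP},
\[
(\partial_t-\Delta)u^2\le-2|\nabla\Rm|^2+Cu|\nabla\Rm|+Cu^3\le-u^2H^2+Cu^3 .
\]
We have $w=(u^2)^q$ with $q=(p-1)/2\ge1$. By convexity,
\[
(\partial_t-\Delta)w\le qu^{p-3}(\partial_t-\Delta)u^2\le-qwH^2+Cq\,u^p,
\]
and \eqref{ineq3} follows. The bound on $\nabla w$ comes from $|\nabla u|\le uH$.
\end{proof}

\subsection{Local curvature estimates}

We now combine the three inequalities. The negative terms in \eqref{ineq2} and \eqref{ineq3} will absorb the term $DH$ in \eqref{ineq1}.

\begin{proposition}\label{prop:energy}
Let $p\ge3$, and let $\eta$ be a time-independent Lipschitz function with compact support in $\Omega$. Then, for $t\in[0,T]$,
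\begin{equation}\label{energy}
\begin{split}
&\int u^p\eta^2\,dV_t+\int_0^t\!\!\int\big|\nabla u^{\frac{p-1}2}\big|^2\eta^2\,dV_s\,ds\\
&\qquad\le Cp^8\left(\int u^p\eta^2\,dV_0+\int_0^t\!\!\int\big(u^p\eta^2+u^{p-1}|\nabla\eta|^2\big)\,dV_s\,ds\right).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Let $w=u^{p-1}$. For a constant $b\ge1$ to be chosen, put
\[
f=b+|\Ric|^2,\qquad F=\tfrac1p\,u^p+fw,\qquad Z=w(X+Y)+f\nabla w .
\]
Since $b\le f\le2b$, Lemma \ref{lem:three} gives
\begin{align*}
\partial_tF&=w\,\partial_tu+w\,\partial_t|\Ric|^2+f\,\partial_tw\\
&\le w\Div(X+Y)+f\Delta w-w\big(D^2-CDH+bH^2\big)+Cbp\,u^p\\
&=\Div Z-\langle\nabla w,X+Y+\nabla f\rangle-w\big(D^2-CDH+bH^2\big)+Cbp\,u^p\\
&\le\Div Z-w\big(D^2-C_1pDH+bH^2\big)+Cbp\,u^p .
\end{align*}
In the last step we used $|\nabla w|\le pwH$ and $|\nabla f|\le2D$. In particular $C_1\ge1$ is an absolute constant, independent of $b$. Choose $b=C_1^2p^2$. Then $C_1pDH\le\frac12(D^2+bH^2)$, and we arrive at the pointwise inequality
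\begin{equation}\label{key}
\partial_tF\le\Div Z-\tfrac12w(D^2+H^2)+Cp^3u^p,
\end{equation}
where $|Z|\le Cp^3w(D+H)$ and $u^p/p\le F\le Cp^2u^p$.

Multiply \eqref{key} by $\eta^2$ and integrate by parts. We have
\[
2|\eta||\nabla\eta||Z|\le\tfrac14w(D^2+H^2)\eta^2+Cp^6w|\nabla\eta|^2,\qquad
\big|\nabla u^{\frac{p-1}2}\big|^2\le\tfrac14p^2wH^2 .
\]
Together with \eqref{equiv}, this yields
\[
\frac{d}{dt}\int F\eta^2\,dV_t+\frac1{p^2}\int\big|\nabla u^{\frac{p-1}2}\big|^2\eta^2\,dV_t\le Cp^6\int\big(u^p\eta^2+u^{p-1}|\nabla\eta|^2\big)\,dV_t .
\]
Integrating in time and using the two bounds on $F$ proves \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}\,(a)]
In \eqref{energy} take $\eta=\zeta^p$, where $\zeta\ge0$ is Lipschitz with compact support in $\Omega$. By Young's inequality,
\[
u^{p-1}|\nabla\eta|^2=p^2(u\zeta^2)^{p-1}|\nabla\zeta|^2\le p^2\big(u^p\zeta^{2p}+|\nabla\zeta|^{2p}\big).
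\]
By \eqref{equiv} we have $\int|\nabla\zeta|^{2p}dV_s\le e^{cs}\int|\nabla\zeta|^{2p}dV_0$. Gronwall's inequality therefore gives
\begin{equation}\label{Lp}
\int u^p\zeta^{2p}\,dV_t\le ce^{ct}\int\big(u^p\zeta^{2p}+|\nabla\zeta|^{2p}\big)\,dV_0 .
\end{equation}
Now let $K=1$, and specialize to $\Omega=B$, $\lambda=1$ and
\[
\zeta=\min\big\{1,\big(3-4d_{g_0}(x_0,\cdot)/A\big)_+\big\}.
\]
Then $\zeta=1$ on $B'$ and $|\nabla\zeta|\le4/A$ at time $0$. Also $|\Rm|^p\le u^p\le c(|\Rm|^p+1)$, and $\vol_0(B)\le\vol_t(B)$ by \eqref{equiv}. So \eqref{Lp} implies (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}\,(b)]
We may assume that $K=1$ and $t=T>0$. Take $\lambda=\Lambda_0+1+A^{-2}$, and let $\Gamma\ge1$ denote varying constants of the form $Ce^{CT}$. We must show that $u(x_0,T)\le\Gamma\lambda$.

\emph{Step 1: lifting to a Euclidean ball.} Identify $(T_{x_0}\cM,g_0)$ with $(\mathbb{R}^7,\delta)$, and let $\Omega$ be the open unit ball. Since $\lambda^{-1/2}<A$ and $B$ has compact closure, the exponential map of $g_0$ defines a map
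\[
\Phi:\Omega\to B,\qquad \Phi(y)=\exp_{x_0}\big(\lambda^{-1/2}y\big).
\]
The sectional curvatures of $g_0$ on $B$ lie in $[-\lambda,\lambda]$. By Rauch's comparison theorem, $\Phi$ is a local diffeomorphism and $(\sin1)^2\delta\le\lambda\Phi^*g_0\le(\sinh1)^2\delta$. We replace $\varphi_t$ by $\Phi^*\varphi_t$, which solves \eqref{flow} on $\Omega$ with $|\Ric|\le1$. By \eqref{equiv},
\[
\Gamma^{-1}\delta\le\lambda g_t\le\Gamma\delta\quad\text{on }\Omega\times[0,T].
\]

Put $v=u/\lambda$, so that $v\ge1$ and $v(\cdot,0)\le2$. Rewrite \eqref{energy} in terms of $v$, the Lebesgue measure $dy$ and the Euclidean gradient $\partial$. Up to factors $\Gamma^{\pm1}$, every term carries the same power $\lambda^{p-7/2}$, which cancels. Using $v^{p-1}\le v^p$, we get for $p\ge3$ and $0\le\eta\le1$
\begin{equation}\label{euclid}
\begin{split}
&\sup_{[0,T]}\int v^p\eta^2\,dy+\int_0^T\!\!\int\big|\partial\big(\eta v^{\frac{p-1}2}\big)\big|^2dy\,dt\\
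&\qquad\le\Gamma p^8\left(2^p+\int_0^T\!\!\int v^p\big(\eta^2+|\partial\eta|^2\big)\,dy\,dt\right).
\end{split}
\end{equation}

\emph{Step 2: Moser iteration.} Let $\chi=9/7$, and for $k\ge0$ set
\[
p_k=\tfrac72+\chi^k,\qquad U_k=\big\{|y|<\tfrac14+2^{-k-2}\big\},\qquad J_k=2^{p_k}+\int_0^T\!\!\int_{U_k}v^{p_k}\,dy\,dt .
\]
Apply \eqref{Lp} on $\Omega$ with $p=p_0=9/2$ and $\zeta=\min\{1,(3-4|y|)_+\}$. At time $0$ both $u$ and $|\nabla\zeta|^2$ are at most $C\lambda$. Hence $\int_{U_0}v^{p_0}dy\le\Gamma$ at all times, and so $J_0\le\Gamma$.

Choose $0\le\eta_k\le1$ equal to $1$ on $U_{k+1}$ and to $0$ outside $U_k$, with $|\partial\eta_k|\le2^{k+3}$. For $p=p_k$ and $\eta=\eta_k$, the right side of \eqref{euclid} is at most $\Gamma^{k+1}J_k$. Since $p_{k+1}=(p_k-1)+\frac27p_k$, the H\"older inequality and the Sobolev inequality on $\mathbb{R}^7$ give, at each time,
\begin{align*}
\int_{U_{k+1}}v^{p_{k+1}}dy&\le\left(\int\big(\eta_kv^{\frac{p_k-1}2}\big)^{\frac{14}5}dy\right)^{\frac57}\left(\int v^{p_k}\eta_k^2\,dy\right)^{\frac27}\\
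&\le C\big(\Gamma^{k+1}J_k\big)^{\frac27}\int\big|\partial\big(\eta_kv^{\frac{p_k-1}2}\big)\big|^2dy .
\end{align*}
Integrate in time, use \eqref{euclid} again, and note that $2^{p_{k+1}}\le J_k^\chi$. The result is
\[
J_{k+1}\le\big(\Gamma^{k+1}J_k\big)^\chi,
\]
with $\Gamma$ independent of $k$. As $\sum_k(k+1)\chi^{-k}$ converges and $J_0\le\Gamma$, it follows that $J_k^{1/\chi^k}\le\Gamma$ for all $k$. Since $p_k/\chi^k\to1$ and $v$ is continuous, letting $k\to\infty$ gives $v\le\Gamma$ on $\{|y|<\frac14\}\times[0,T]$. At $y=0$ and $t=T$ this is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Apply Theorem \ref{thm:local}\,(b) on $[0,t]$ with $A=1$ at every point of $\cM$. If $K=0$, do so with an arbitrary positive bound in place of $K$ and let it tend to $0$.
\end{proof}

As in \cite{Li}, one recovers the extension theorem of Lotay and Wei. Suppose that $\cM$ is compact, $T<\infty$, and $\Delta_{\varphi_t}\varphi_t$ is bounded on $\cM\times[0,T)$. Then $h$ and $|\bT|^2=\frac32\tr h$ are bounded, and hence so is $\Ric$. Theorem \ref{thm:global} and \eqref{gradT} now bound $|\Rm|^2+|\nabla\bT|^2$. This quantity blows up at a finite maximal time \cite[Theorem 1.3]{LW}, so the flow continues beyond $T$.

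\begin{thebibliography}{99}

\bibitem{Bryant} R. L. Bryant, \emph{Some remarks on $G_2$-structures}, Proceedings of G\"okova Geometry-Topology Conference 2005, G\"okova, 2006, 75--109.

\bibitem{BX} R. L. Bryant and F. Xu, \emph{Laplacian flow for closed $G_2$-structures: short time behavior}, arXiv:1101.2004.

\bibitem{CI} R. Cleyton and S. Ivanov, \emph{On the geometry of closed $G_2$-structures}, Comm. Math. Phys. \textbf{270} (2007), 53--67.

\bibitem{DS} S. Dwivedi and C. Suan, \emph{Local curvature and torsion estimates for Ricci-harmonic $G_2$-flows}, arXiv:2612.43283.

\bibitem{Glickenstein} D. Glickenstein, \emph{Precompactness of solutions to the Ricci flow in the absence of injectivity radius estimates}, Geom. Topol. \textbf{7} (2003), 487--510.

\bibitem{Hamilton} R. S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

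\bibitem{Hsu} S.-Y. Hsu, \emph{Another proof of the local curvature estimate for the Ricci flow}, arXiv:1704.02209.

\bibitem{Karigiannis} S. Karigiannis, \emph{Flows of $G_2$-structures, I}, Q. J. Math. \textbf{60} (2009), 487--522.

\bibitem{KMW} B. Kotschwar, O. Munteanu and J. Wang, \emph{A local curvature estimate for the Ricci flow}, J. Funct. Anal. \textbf{271} (2016), 2604--2630.

\bibitem{Li} Y. Li, \emph{Local curvature estimates for the Laplacian flow}, Calc. Var. Partial Differential Equations \textbf{60} (2021). Numbering refers to arXiv:1805.06231.

\bibitem{LW} J. D. Lotay and Y. Wei, \emph{Laplacian flow for closed $G_2$ structures: Shi-type estimates, uniqueness and compactness}, Geom. Funct. Anal. \textbf{27} (2017), 165--233.

\bibitem{MC} L. Ma and L. Cheng, \emph{Curvature tensor under the complete non-compact Ricci flow}, arXiv:0812.2703.

\bibitem{MW} O. Munteanu and M.-T. Wang, \emph{The curvature of gradient Ricci solitons}, Math. Res. Lett. \textbf{18} (2011), 1051--1069.

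\bibitem{Sesum} N. \v{S}e\v{s}um, \emph{Curvature tensor under the Ricci flow}, Amer. J. Math. \textbf{127} (2005), 1315--1324.

\bibitem{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. \textbf{30} (1989), 223--301.

\end{thebibliography}

\end{document}
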